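# Purity in the three-dimensional McKay correspondence via a pencil of clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cautis and Logvinenko proved that, for abelian $G\subset \mathrm{SL}_3(\mathbb C)$ with $\mathbb C^3/G$ an isolated singularity, the derived McKay equivalence sends every $\mathcal O_0\otimes\rho$ to a shift of a sheaf on $G\text{-Hilb}(\mathbb C^3)$. We give a short proof that uses only the equivalence itself and textbook algebra. For nontrivial $\rho$ the proof works for every finite $G$. Either the image is locally a two-term complex, or two $G$-clusters span a pencil and the image is $\mathcal O(-1)$ on that pencil. The trivial representation is handled by comparing two monomials.

## 1. Introduction

### Notation

Let $G\subset\mathrm{SL}_3(\mathbb C)$ be a nontrivial finite group. Put $R=\mathbb C[x_1,x_2,x_3]$ and $\mathfrak m=(x_1,x_2,x_3)$. A *module* is a finitely generated $G$-equivariant $R$-module, that is, an equivariant coherent sheaf on $\mathbb C^3$. Unadorned $\operatorname{Hom}$ and $\operatorname{Ext}$ refer to modules. For an irreducible representation $\rho$, let $S_\rho=\mathcal O_0\otimes\rho$ be the simple module $\rho$ on which $\mathfrak m$ acts by zero.

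Let $Y=G\text{-Hilb}(\mathbb C^3)$. A morphism $T\to Y$ is a quotient of $R\otimes\mathcal O_T$ by a $G$-stable ideal, locally free over $T$, whose fibres are the regular representation. Let $\mathcal V$ be the universal quotient. Its fibre at a closed point $y$ is the *cluster* $V_y=R/I_y$.

We have $V_y^G=\mathbb C\cdot 1$, so $V_y$ is supported on a single orbit. Let $F\subsetneq Y$ be the closed set of clusters supported at the origin.

We use one substantial result, the one that defines the functor under study.

**Theorem** (Bridgeland–King–Reid [BKR, Theorem 1.2]). *The scheme $Y$ is a smooth irreducible threefold, and*
$$\Phi=\mathbf R\Gamma(Y,\mathcal V\otimes-)\colon D^b(Y)\longrightarrow D^b_G(\mathbb C^3)$$
*is an equivalence.*

Write $\Psi$ for its inverse. Our goal is the following theorem.

**Theorem 1** (Cautis–Logvinenko [CL, Theorem 1.1]). *Suppose that $G$ is abelian and that $\mathbb C^3/G$ is singular only at the origin. Then $\Psi(S_\rho)$ is a shift of a coherent sheaf for every irreducible $\rho$.*

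It follows at once from the next two statements. Say that $\rho$ *occurs in a socle* if $S_\rho$ embeds in $V_y$ for some $y\in F$. Say that $\rho$ *occurs as a generator* if it is a summand of $I_y/\mathfrak mI_y$ for some $y\in F$.

**Theorem 2.** *Let $G\subset\mathrm{SL}_3(\mathbb C)$ be any finite group, and let $\rho$ be a nontrivial irreducible representation.*

1. *If $\rho$ does not occur as a generator, then $\Psi(S_\rho)$ is a Cohen–Macaulay sheaf of dimension two.*
2. *If $\rho$ does not occur in a socle, then $\Psi(S_\rho)[-1]$ is a Cohen–Macaulay sheaf of dimension two.*
3. *If $\rho$ occurs in both ways, then $\Psi(S_\rho)\cong f_*\mathcal O_{\mathbb P^1}(-1)$ for a closed embedding $f\colon\mathbb P^1\to Y$.*

**Theorem 3.** *Let $G$ be as in Theorem 1, and let $\rho$ be trivial. Then $\Psi(S_\rho)[-2]$ is a Cohen–Macaulay sheaf of dimension two.*

### Previous results

The proof in [CL] computes the cohomology of a cube of line bundles, and then carries out a long case analysis of "sink-source graphs" on a torus. Cautis, Craw and Logvinenko [CCL] used toric geometry to compute $\Psi(S_\rho)$ for all abelian $G$. Bocklandt, Craw and Quintero Vélez [BCQ] proved purity at the nonzero vertices of a consistent dimer model, using toric geometry and walls of GIT chambers.

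For trivial $\rho$, both [CCL] and [BCQ] identify $\Psi(S_\rho)$ with the dualising complex of the fibre over the origin. For non-isolated singularities, such as $\frac16(1,2,3)$, this need not be a shifted sheaf.

For nontrivial $\rho$, the simplest earlier proof that I know is due to Craw, Lin and Yamagishi [CLY, Theorem 1.2]. They prove purity for every finite $G$, as conjectured in [CL], with the same three outcomes as in Theorem 2. Their proof is organised around the GIT chamber of $Y$ and its wall $\theta_\rho=0$. They study the strictly semistable locus of that wall, and they identify the sheaf supported on a curve by analysing the morphism given by variation of GIT. Their theorem does not cover the trivial representation.

### What is new

The purity statements are known. The contribution of this paper is the proof, which is simpler in two ways.

* **Nontrivial $\rho$.** We write the rational curve down directly from two ideals, and its defining exact sequence computes the transform (Lemma 5). The one configuration to which this does not apply is excluded by counting characters. We use no stability conditions, walls, contractions, cones of curves or toric geometry.
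* **Trivial $\rho$.** We reduce purity to the fact that $I_y$ has only one invariant minimal generator, and prove that fact directly (Lemma 6). We need no description of $Y$ or of its exceptional divisors.

Several ingredients are borrowed. Reading the length of a complex from its Ext groups with points is a standard device [BM, §5], and it gives case 2 exactly as in [CLY, §3]. Maps from one cluster to the quotient of another by $S_\rho$ appear in [CLY, Lemma 4.2]. (Beyond that lemma, my comparison with [CLY] relies on its introduction.) The relevance of socles was shown in [BCQ]. In dimension two, pencils of clusters are the classical description of the exceptional curves [IN], and the analogue of case 3 is due to Kapranov and Vasserot [KV].

## 2. The local shape of $\Psi(S_\rho)$

Fix an irreducible $\rho$, and put $S=S_\rho$ and $E=\Psi(S)$. All points below are closed, and $k(y)$ denotes the skyscraper sheaf at $y$. Since $\Phi(k(y))=V_y$, we have
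$$\operatorname{Ext}^*(V_q,V_p)=0\qquad\text{for }p\ne q. \tag{1}$$

Over the regular local ring $\mathcal O_{Y,y}$, the stalk $E_y$ is represented by a *minimal complex* $L$. This is a bounded complex of finite free modules whose differentials vanish modulo the maximal ideal. Let $b_i(y)$ be the rank of $L^{-i}$.

**Lemma 4.**

**(a)** *We have $b_i(y)=\dim\operatorname{Ext}^i(S,V_y)=\dim\operatorname{Ext}^{3-i}(V_y,S)$. This is zero unless $0\le i\le3$ and $y\in F$.*

**(b)** *At every point, $b_0-b_1+b_2-b_3=0$.*

**(c)** *For $y\in F$,*
$$b_0(y)=\dim\operatorname{Hom}(S,V_y),\qquad b_2(y)=\dim\operatorname{Hom}_G(I_y/\mathfrak mI_y,\rho),\qquad b_3(y)=\dim\rho^G .$$

**(d)** *If $b_i$ vanishes identically for all $i\notin\{j,j+1\}$, then $E[-j]$ is a Cohen–Macaulay sheaf of dimension two.*

*Proof.* (a) Write $k=k(y)$. The complexes $\operatorname{Hom}_{\mathcal O_{Y,y}}(L,k)$ and $L\otimes k$ have zero differential. The Koszul resolution of $k$ gives $\mathbf R\!\operatorname{Hom}_{\mathcal O_{Y,y}}(k,L)\cong (L\otimes k)[-3]$. Hence
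$$b_i(y)=\dim\operatorname{Ext}^i_Y(E,k)=\dim\operatorname{Ext}^{3-i}_Y(k,E).$$
Applying $\Phi$ gives the formula. The vanishing holds because modules have no negative Ext groups, and because $S$ and $V_y$ have disjoint supports when $y\notin F$.

(b) By (a), $E$ is supported on $F$, so the cohomology of $L$ is torsion. The alternating sum of the ranks of $L$ is therefore zero.

(c) The first formula is part of (a). The module $R$ is projective, so we have an exact sequence
$$0\to\operatorname{Hom}(V_y,S)\to\operatorname{Hom}(R,S)\to\operatorname{Hom}(I_y,S)\to\operatorname{Ext}^1(V_y,S)\to0 .$$
Here $\operatorname{Hom}(R,S)=\rho^G$, and the middle map is zero because $I_y\subset\mathfrak m$. The other two formulas now follow from (a).

(d) At each point, $L$ is a single map $L^{-j-1}\to L^{-j}$. Its kernel is a torsion submodule of a free module, hence zero. So $E[-j]$ is a nonzero torsion sheaf whose stalks have projective dimension at most one. By the Auslander–Buchsbaum formula it is Cohen–Macaulay of dimension two. ∎

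## 3. Nontrivial representations

In this section $\rho$ is nontrivial, so $b_3$ vanishes identically by Lemma 4(a),(c).

**Lemma 5** (the pencil). *Suppose that $b_0(p)\neq0$ and $b_2(q)\ne0$ for two distinct points $p,q$. Then $E\cong f_*\mathcal O_{\mathbb P^1}(-1)$ for a closed embedding $f\colon\mathbb P^1\to Y$.*

*Proof.* **Step 1: the two clusters have a common quotient.** Since $b_0(p)\ne0$, there is a $G$-stable ideal $J\supset I_p$ with $J/I_p\cong S$. Apply $\operatorname{Hom}(V_q,-)$ to
$$0\to S\to V_p\to R/J\to0 .$$
By (1) and Lemma 4(a),
$$\operatorname{Hom}(V_q,R/J)\cong\operatorname{Ext}^1(V_q,S)\ne0 .$$
A nonzero map $R/I_q\to R/J$ sends $1$ to a nonzero invariant. That invariant is a constant, because $(R/J)^G$ is a quotient of $V_p^G=\mathbb C\cdot1$. Therefore $I_q\subset J$.

Both clusters are the regular representation, so $J/I_q\cong\rho$ as a representation. In particular, $J/I_q$ is a simple module. Since $q\in F$, the ideal $\mathfrak m$ acts on it nilpotently, hence by zero. Thus $J/I_q\cong S$.

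**Step 2: they span a pencil.** The ideals $I_p$ and $I_q$ are distinct maximal submodules of $J$, so $I_p+I_q=J$. Hence the module $M=R/(I_p\cap I_q)$ contains
$$J/(I_p\cap I_q)\cong J/I_p\oplus J/I_q\cong S\otimes\mathbb C^2 .$$
As a representation, $M$ is the sum of the regular representation and $\rho$. Using the tautological subbundle $\mathcal O(-1)\subset\mathbb C^2\otimes\mathcal O$ on $\mathbb P^1$, define $\mathcal W$ by
$$0\to S\otimes\mathcal O(-1)\to M\otimes\mathcal O\to\mathcal W\to0 . \tag{2}$$
Then $\mathcal W$ is a locally free quotient of $R\otimes\mathcal O$ by a $G$-stable ideal, and its fibres are the regular representation. So $\mathcal W=f^*\mathcal V$ for a morphism $f\colon\mathbb P^1\to Y$. Distinct lines in $\mathbb C^2$ give distinct ideals. Thus $f$ is injective, hence finite, and $\mathbf Rf_*=f_*$.

**Step 3: the transform.** Twist (2) by $\mathcal O(-1)$. The middle term then has no cohomology, so the projection formula gives
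$$\Phi\big(f_*\mathcal O(-1)\big)\cong\mathbf R\Gamma\big(\mathbb P^1,\mathcal W(-1)\big)\cong S\otimes\mathbf R\Gamma\big(\mathbb P^1,\mathcal O(-2)\big)[1]\cong S .$$
Therefore $E\cong f_*\mathcal O(-1)$, which is a sheaf.

Finally we check that $f$ is a closed embedding, although purity does not need this. The line bundle $\det\operatorname{Hom}_G(\rho,\mathcal V)$ is globally generated, because $\mathcal V$ is a quotient of $R\otimes\mathcal O_Y$. By (2), it pulls back to $\mathcal O(1)$. So $f$ followed by a suitable map from $Y$ to a projective space is the embedding of a line. ∎

*Proof of Theorem 2.* Put
$$P=\{y: b_0(y)\ne0\},\qquad Q=\{y: b_2(y)\neq0\}.$$
By Lemma 4(a),(c), $\rho$ occurs in a socle exactly when $P\neq\emptyset$, and it occurs as a generator exactly when $Q\ne\emptyset$.

If $Q=\emptyset$, only $b_0$ and $b_1$ can be nonzero. If $P=\emptyset$, only $b_1$ and $b_2$ can be nonzero. So Lemma 4(d) gives statements 1 and 2.

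If both sets are nonempty, Lemma 5 gives statement 3 unless $P=Q=\{p\}$ for a single point $p$. Suppose that this happens. Then $b_0$, $b_2$ and $b_3$ vanish away from $p$, and so does $b_1$ by Lemma 4(b). Thus $E$ is supported at $p$, so it is an iterated extension of shifts of $k(p)$.

Applying $\Phi$, we see that $S$ is an iterated extension of shifts of $V_p$. In the representation ring this gives $[\rho]=n\,[\mathbb C[G]]$ for some integer $n$. Taking invariants gives $n=0$, which is absurd. ∎

## 4. The trivial representation

Now let $G$ be as in Theorem 1, of order $r>1$, and choose coordinates in which it is diagonal.

The group $G$ acts freely away from the origin. Indeed, $\mathrm{SL}_3(\mathbb C)$ contains no pseudo-reflections, so by the Chevalley–Shephard–Todd theorem a point with nontrivial stabiliser maps to a singular point of $\mathbb C^3/G$. Applying freeness to the coordinate axes, we see that $G$ acts on each $x_i$ by a faithful character, which therefore has order $r$.

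**Lemma 6.** *Let $y\in F$ and $I=I_y$. Then $N=(I/\mathfrak mI)^G$ has dimension at most one.*

*Proof.* Since $I\subset\mathfrak m$ and $(R/I)^G=\mathbb C$, we have $I^G=\mathfrak m^G$. So $N=\mathfrak m^G/(\mathfrak mI)^G$ is spanned by the nonconstant invariant monomials. Let $N_i\subset N$ be the span of those divisible by $x_i$.

We claim that $\dim N_i\le1$. If $x_ia$ and $x_ia'$ are invariant monomials, then $a$ and $a'$ have the same character. Each character occurs once in $R/I$, so $a$ and $a'$ are linearly dependent modulo $I$. Hence $x_ia$ and $x_ia'$ are linearly dependent modulo $\mathfrak mI$, which proves the claim.

Suppose that two invariant monomials are linearly independent in $N$. By the claim they have no variable in common. There are only three variables, so one of the two monomials is a pure power, say $x_1^c$. Invariance gives $c\ge r$, and $x_1^c\notin\mathfrak mI$ gives $x_1^{c-1}\notin I$.

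The elements $1,x_1,\dots,x_1^{r-1}$ are therefore nonzero in $R/I$. They have distinct characters, so they form a basis, and hence $\mathfrak m=(x_1)+I$. No variable is invariant, so
$$\mathfrak m^G\subset\mathfrak m^2\subset(x_1)+\mathfrak mI .$$
Taking invariants gives $N=N_1$, which contradicts $\dim N\geq 2$. ∎

*Proof of Theorem 3.* Let $y\in F$. The invariants of $V_y$ are the constants, and $1$ is not killed by $\mathfrak m$ because $\dim V_y=r>1$. So $b_0(y)=0$. By Lemmas 4(c) and 6, we have $b_3(y)=1$ and $b_2(y)\le1$. Lemma 4(b) then gives
$$b_1(y)=b_2(y)-1\le0 .$$
Thus only $b_2$ and $b_3$ can be nonzero anywhere on $Y$, and Lemma 4(d) applies with $j=2$. ∎

Theorems 2 and 3 cover every irreducible $\rho$, so Theorem 1 is proved.

## References

[BCQ] R. Bocklandt, A. Craw and A. Quintero Vélez, *Geometric Reid's recipe for dimer models*, Math. Ann. **361** (2015), 689–723; correction, 2021. arXiv:1305.0156.

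[BKR] T. Bridgeland, A. King and M. Reid, *The McKay correspondence as an equivalence of derived categories*, J. Amer. Math. Soc. **14** (2001), 535–554.

[BM] T. Bridgeland and A. Maciocia, *Fourier–Mukai transforms for K3 and elliptic fibrations*, J. Algebraic Geom. **11** (2002), 629–657.

[CCL] S. Cautis, A. Craw and T. Logvinenko, *Derived Reid's recipe for abelian subgroups of* $\mathrm{SL}_3(\mathbb C)$, J. Reine Angew. Math. **727** (2017), 1–48. arXiv:1205.3110.

[CL] S. Cautis and T. Logvinenko, *A derived approach to geometric McKay correspondence in dimension three*, J. Reine Angew. Math. **636** (2009), 193–236; erratum, 2014. arXiv:0803.2990.

[CLY] A. Craw, H.-Y. Lin and R. Yamagishi, *The Cautis–Logvinenko conjecture*, preprint (2026). arXiv:2607.25982.

[IN] Y. Ito and I. Nakamura, *Hilbert schemes and simple singularities*, in *New Trends in Algebraic Geometry (Warwick, 1996)*, Cambridge University Press, 1999, 151–233.

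[KV] M. Kapranov and E. Vasserot, *Kleinian singularities, derived categories and Hall algebras*, Math. Ann. **316** (2000), 565–576.
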